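\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\gh}{\widehat{\mathfrak g}}
\newcommand{\gt}{\mathfrak g_{tor}}
\newcommand{\F}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\gD}{\mathfrak D}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ch}{\operatorname{ch}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\begin{center}
{\bf\Large Integrable Representations of Elliptic Quantum\\[1mm] Toroidal Algebras at Nonzero Level}
\end{center}
\begin{center}
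Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify the irreducible smooth integrable representations with finite dimensional weight spaces of the elliptic quantum toroidal algebra $U_{q,\kappa,p}(\gt)$, at every level $(k,l)$ with $k\neq0$ and for every simple Lie algebra $\g$ of rank at least two. They exist only for $k>0$ and are parametrized by Drinfeld polynomials of level $\gcd(k,l)$. For $k=1$ no finiteness assumption is needed: every smooth integrable representation is completely reducible, and we construct the irreducible ones uniformly in all types. This gives their characters whenever $k$ and $l$ are coprime. Finally we show, in every type, that the finiteness assumption cannot be removed at higher level.
\end{abstract}

\section{Introduction}

The elliptic quantum toroidal algebra $U_{q,\kappa,p}(\gt)$ of Konno and Oshima \cite{KO} deforms the quantum toroidal algebra $U_{q,\kappa}(\gt)$ of \cite{GKV} by a nome $p$. Its modules have a level $(k,l)$, which records the action of two central elements. For $k\ne0$, it is shown in \cite{KO} that a module is the tensor product of a Fock space with a module over a $Z$-algebra in the sense of \cite{LW}, and that one is irreducible exactly when the other is. This leaves open what the irreducible modules are. The examples in \cite{KO} have $k=1$ and $\g$ simply laced.

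For $p=0$, level one modules of simply laced type go back to Saito \cite{Sa} and Jing \cite{J1}, following Frenkel and Jing \cite{FJ}. Particular vertex representations are also known in types $C$ \cite{JXZ} and $F_4$ \cite{YXZ}. In the $\hbar$-adic setting, Kong \cite{Kong} related restricted modules to quantum vertex algebras. At $k=0$, the integrable loop highest weight modules were classified by Miki \cite{M2} and Hernandez \cite{H}, and their elliptic counterparts by Gautam and Toledano Laredo \cite{GTL}. An automorphism exchanging the two central elements was found by Miki \cite{M1} in type $A$ and by Laurie \cite{La1,La2} in all untwisted types. For toroidal Lie algebras, Eswara Rao \cite{R} classified the irreducible integrable modules with finite dimensional weight spaces. We know of no such classification for their quantum or elliptic deformations.

Our purpose is to determine the irreducible integrable modules for $k\neq0$ in all types. We prove the following.
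\begin{enumerate}
\item The category of smooth integrable modules of level $(1,l)$ is semisimple. Up to a shift of grading, its simple objects correspond to the level one fundamental weights of $\gh$. We give their construction and their characters (Theorem \ref{level1}).
\item For $k>0$ and any $l$, the simple integrable modules with finite dimensional weight spaces are parametrized by Drinfeld polynomials of level $\gcd(k,l)$ (Theorem \ref{main}). In the category $\mathfrak C_{k,l}$ of \cite{KO} the finiteness is automatic, and integrable modules exist only for $k>0$, $l=0$ (Corollary \ref{catC}).
\item It is natural to hope that the finiteness is automatic for all smooth modules, as it is for $k=1$. This is false for every $k\ge3$ if $\g\neq E_8,F_4,G_2$, and for every $k\geq5$ in those three types (Theorem \ref{counter}).
\end{enumerate}
All three statements include the case $p=0$. The first rests on the observation that at level one a long node can be deleted from the Dynkin diagram without changing the category of $Z$-modules. The second follows Eswara Rao's strategy of rotating the center, and depends on the theorems of Miki, Hernandez and Laurie. The third was suggested by the irreducible tensor products of Chari and Pressley \cite{CP87}. We do not treat the geometric conjecture of \cite{KO}, which concerns $k=0$; see \cite{YZ,KS} for work in that direction.

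The paper is organized as follows. Sec.~2 defines the modules, and Sec.~3 recalls their $Z$-algebra structure. Sec.~4 collects general facts on integrable modules. Sec.~5 treats level $(1,l)$ and Sec.~6 treats level $(k,l)$. Sec.~7 constructs simple modules with infinite dimensional weight spaces. Appendix A contains the formulas used in Sec.~3.

\section{Elliptic Quantum Toroidal Algebras}

\subsection{Notation}
Let $\g$ be a simple Lie algebra of rank $N\ge2$ and lacing number $r\in\{1,2,3\}$. Let $(a_{ij})_{i,j\in I}$, $I=\{0,\dots,N\}$, be the Cartan matrix of $\gh$, and put $\bar I=I\setminus\{0\}$. Choose $d_i\in\{1,r\}$ so that $b_{ij}=d_ia_{ij}$ is symmetric. A node $i$ is \emph{long} if $d_i=r$. The node $0$ is long, and $a_{ij}\in\{0,-1\}$ whenever $i$ is long and $j\neq i$. In type $A$ put $m_{ij}=\delta_{i,j+1}-\delta_{i+1,j}$, with indices modulo $N+1$. In other types put $m_{ij}=0$.

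Let $P=\bigoplus_i\Z\La_i\oplus\Z\delta$ and $Q=\bigoplus_i\Z\al_i$ be the weight and root lattices, $a_i^\vee$ the co-labels, and $\theta=\delta-\al_0$. Normalize the invariant form by $(\al_i,\al_j)=b_{ij}/r$. With $\al_i^\vee=(r/d_i)\al_i$ we write $\la(h_i)=(\la,\al_i^\vee)$. Every $\la\in P$ has the form $\bar\la+l\La_0+s\delta$ with $\bar\la$ a weight of $\g$, and then $(\la,\la)=|\bar\la|^2+2ls$. For $J\subset I$ let $Q_J$ and $Q_J^\vee$ be spanned by the $\al_j$ and the $\al_j^\vee$, $j\in J$. Note that $\delta=\sum a_i^\vee\al_i^\vee\in Q_I^\vee$.

Throughout, $q\in\C$ is transcendental, $q_i=q^{d_i}$, and $\kappa$ is either $1$ or transcendental over $\mathbb Q(q)$. Fix an integer $k\neq0$ and put $C=q^{rk}$. Fix $p\in\C$, possibly zero, such that neither $p$ nor $p^*=pC^{-2}$ is a root of unity. Set $p_+=p^*$, $p_-=p$ and
\begin{gather*}
\beta_{ij}(m)=(q^{b_{ij}m}-q^{-b_{ij}m})\kappa^{-m\,m_{ij}},\qquad
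\gamma_{m}=\gamma_{-m}=\frac{1-p^m}{1-p^{*m}}C^{-m}\quad(m>0),\\
g^\pm_{ij}(x)=\exp\Big(\mp\sum_{m>0}\frac{\beta_{ij}(m)}{m}\frac{p_\pm^m}{1-p_\pm^m}x^m\Big).
\end{gather*}

\subsection{Smooth modules}
Consider a space $V=\bigoplus_{(\la,n)\in P\times\Z}V_{\la,n}$ with operators $x^\pm_{i,m}$ of degree $(\pm\al_i,m)$ and $\al_{i,m}$, $m\neq0$, of degree $(0,m)$. The pairs $(\la,n)$ with $V_{\la,n}\neq0$ are the \emph{weights}, and $n$ is the \emph{loop degree}. Let $h_i$ act on $V_{\la,n}$ by $\la(h_i)$, and put $K_i=q_i^{h_i}$. We call $V$ \emph{smooth} if every vector is killed by $x^\pm_{i,m}$ for $m\gg0$, and by all monomials of large enough degree in the $\al_{i,m}$, $m>0$. Put $x_i^\pm(z)=\sum_m x^\pm_{i,m}z^{-m}$ and
\begin{align*}
\psi_i^+(z)&=K_i\exp\Big(-\sum_{m>0}\frac{p^m\al_{i,-m}}{1-p^m}z^m\Big)\exp\Big(\sum_{m>0}\frac{\al_{i,m}}{1-p^m}z^{-m}\Big),\\
\psi_i^-(z)&=K_i^{-1}\exp\Big(-\sum_{m>0}\frac{\al_{i,-m}}{1-p^m}z^m\Big)\exp\Big(\sum_{m>0}\frac{p^m\al_{i,m}}{1-p^m}z^{-m}\Big).
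\end{align*}
Braces around a product $x^\pm_{i_1}(z_1)\cdots x^\pm_{i_t}(z_t)$ mean that it is multiplied by $\prod_{u<v}g^\pm_{i_ui_v}(z_v/z_u)$.

\begin{dfn}
A smooth $V$ is a $U_{q,\kappa,p}(\gt)$-module of level $(k,l)$ if $(\la,\delta)=l$ for all its weights and
\begin{gather}
[\al_{i,m},\al_{j,n}]=\delta_{m+n,0}\frac{\beta_{ij}(m)}{m}(C^m-C^{-m})\gamma_m,\label{aa}\\
[\al_{i,m},x^+_j(z)]=\frac{\beta_{ij}(m)}{m}\gamma_mz^mx_j^+(z),\qquad
[\al_{i,m},x^-_j(z)]=-\frac{\beta_{ij}(m)}{m}z^mx_j^-(z),\label{ax}\\
[x_i^+(z),x_j^-(w)]=\frac{\delta_{i,j}}{q_i-q_i^{-1}}\big(\delta(Cw/z)\psi_i^+(w)-\delta(C^{-1}w/z)\psi_i^-(w)\big),\label{pm}\\
(\kappa^{m_{ij}}z-q^{\pm b_{ij}}w)\{x_i^\pm(z)x_j^\pm(w)\}=(\kappa^{m_{ij}}q^{\pm b_{ij}}z-w)\{x_j^\pm(w)x_i^\pm(z)\},\label{quad}\\
\sum_{\sigma\in\mathfrak S_a}\sum_{t=0}^a(-1)^t\begin{bmatrix}a\\t\end{bmatrix}_{q_i}\{x^\pm_i(z_{\sigma(1)})\cdots x^\pm_i(z_{\sigma(t)})x_j^\pm(w)x^\pm_i(z_{\sigma(t+1)})\cdots x^\pm_i(z_{\sigma(a)})\}=0.\label{serre}
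\end{gather}
Here $\delta(x)=\sum_{n\in\Z}x^n$, and in \eqref{serre} $i\neq j$ and $a=1-a_{ij}$. For $J\subset I$, a \emph{$J$-module} is defined in the same way with all indices in $J$. Submodules and homomorphisms are always graded.
\end{dfn}

Smoothness makes every coefficient in these relations a finite sum on each vector. For $p=0$ the relations make sense without smoothness, and also for $k=0$. With $C$ regarded as an invertible central generator, they then define $U=U_{q,\kappa}(\gt)$.

\medskip\noindent{\it Remark.}
These are the relations of \cite{KO}, with $\al_{i,m}$ multiplied by $q-q^{-1}$, with $\psi_i^\pm(z)=\phi_i^\pm(C^{\pm1/2}z)$, with $K_i$ normalized as $q_i^{h_i}$, and with the opposite sign for $l$. The algebra in \cite{KO} also contains dynamical parameters and shift operators $e^{-Q_i}$. These form a separate smash product factor \cite[Sec.~2.3]{KO}, which we leave out. It is restored by tensoring with a module over that factor and multiplying $x_i^+(z)$ and $\psi_i^\pm(z)$ by $e^{-Q_i}$, as in \cite[Sec.~5.6]{KO}. Since we study integrable modules, taking $k$ and $\la$ integral is the usual restriction to type $1$.

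\section{$Z$-algebra Structure}

\begin{lem}\label{nondeg}
For $J\subset I$ and $m\neq0$ the matrix $(\beta_{ij}(m))_{i,j\in J}$ is invertible.
\end{lem}
\begin{proof}
We have $b_{ii}=2d_i$, and $|b_{ij}|<d_i+d_j$ for $i\ne j$. So in the expansion of the determinant, the diagonal term has strictly larger degree in $q$ than any other term.
\end{proof}

The lemma fails for $\g=\mathfrak{sl}_2$, which is why we assume $N\geq2$. Let $\F_J=\C[\al_{j,-m}\mid j\in J,\ m>0]$ be the Fock module of \eqref{aa}. Put $\epsilon_m^+=1$, $\epsilon_m^-=\gamma_m^{-1}$ and
\begin{gather*}
\Gamma_i^\pm(z)=\exp\Big(\pm\sum_{m>0}\frac{\epsilon^\pm_m\al_{i,-m}}{C^m-C^{-m}}z^m\Big)\exp\Big(\mp\sum_{m>0}\frac{\epsilon^\pm_m\al_{i,m}}{C^m-C^{-m}}z^{-m}\Big),\\
f_{ij}(x)=\exp\Big(\sum_{m>0}\frac{\beta_{ij}(m)}{m(C^m-C^{-m})}x^m\Big).
\end{gather*}

\begin{dfn}
A \emph{$Z$-module} for $J$ is a $P\times\Z$-graded space $\Omega$ with series $Z_i^\pm(z)=\sum Z^\pm_{i,m}z^{-m}$, $i\in J$, where $Z^\pm_{i,m}$ has degree $(\pm\al_i,m)$ and kills any given vector for $m\gg0$. They are required to satisfy
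\begin{equation}\label{Zpm}
f_{ij}(w/z)Z_i^+(z)Z_j^-(w)-f_{ji}(z/w)Z_j^-(w)Z_i^+(z)=\delta_{i,j}\frac{\delta(Cw/z)K_i-\delta(C^{-1}w/z)K_i^{-1}}{q_i-q_i^{-1}},
\end{equation}
together with \eqref{quad} and \eqref{serre}, in which $x^\pm$ is replaced by $Z^\pm$ and $g^\pm_{ij}(x)$ by $f_{ij}(C^{\mp1}x)^{-1}$.
\end{dfn}

The next statement is proved in \cite[Sec.~5]{KO} for the category $\mathfrak C_{k,l}$, in which the loop degree is bounded above. The same argument works for smooth modules.

\begin{prop}\label{Zequiv}
The assignment $\Omega\mapsto\F_J\otimes\Omega$, $x_i^\pm(z)=\Gamma_i^\pm(z)\otimes Z_i^\pm(z)$, is an equivalence from $Z$-modules for $J$ to smooth $J$-modules. Its inverse sends $V$ to the space $\Omega(V)$ of vectors killed by all $\al_{j,m}$ with $j\in J$, $m>0$.
\end{prop}
\begin{proof}
By Lemma \ref{nondeg} and smoothness, $V=\F_J\otimes\Omega(V)$, as in \cite{LW}. Multiply $x_i^\pm(z)$ on the left and on the right by the inverses of the first and second exponentials in $\Gamma_i^\pm(z)$. By \eqref{aa} and \eqref{ax} the result commutes with all $\al_{j,m}$, so it has the form $1\otimes Z_i^\pm(z)$. By Appendix A, each of \eqref{pm}--\eqref{serre} is the corresponding $Z$-relation multiplied by a single normal ordered product of the $\Gamma$'s. That product has vacuum matrix element $1$, so the two sets of relations are equivalent.
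\end{proof}

The $Z$-relations do not involve $p$. Hence the categories of smooth modules for different $p$ are equivalent, by equivalences that preserve the dimensions of weight spaces.

\begin{dfn}
For $p=0$, a module is \emph{integrable} if all $x^\pm_{i,m}$ act locally nilpotently. A $Z$-module, or a smooth module for general $p$, is integrable if the corresponding module for $p=0$ is.
\end{dfn}

From now on we take $p=0$. All our results on smooth modules hold for every $p$ by Proposition \ref{Zequiv}.

\section{Integrable Modules}

\subsection{Weights}
For $\beta\in Q_I^\vee$ put
\[
\nu(\la,n)=(\la,\la)+2kn,\qquad t_\beta(\la,n)=\big(\la+k\beta,\ n-(\la,\beta)-\tfrac k2(\beta,\beta)\big).
\]
The maps $t_\beta$ form a group and preserve $\nu$. We call a module \emph{bounded} if $\nu$ is bounded above on its weights.

\begin{lem}\label{weights}
Let $V$ be a $J$-module, not necessarily smooth.
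\begin{itemize}
\item[(i)] If $V$ is integrable, its weight multiplicities are invariant under $t_\beta$ for $\beta\in Q^\vee_J$.
\item[(ii)] Let $k>0$, and let $V$ be integrable with all $\la$ in one coset of $Q_J$. If for each $\la$ we have $V_{\la,n}=0$ for $n\gg0$, then $V$ is bounded.
\item[(iii)] If $V$ is bounded, every operator of degree $(\beta,m)$ with $(\beta,\beta)>0$ is locally nilpotent. So $V$ is integrable, and it is smooth if $k>0$.
\end{itemize}
\end{lem}
\begin{proof}
By \eqref{pm}, the elements $x^+_{i,m},x^-_{i,-m},K_iC^m$ satisfy the relations of $U_{q_i}(\mathfrak{sl}_2)$. The multiplicities are therefore invariant under the reflections
\[
s_{i,m}(\la,n)=(\la,n)-\big(\la(h_i)+mkr/d_i\big)(\al_i,m).
\]
Since $s_{i,-1}s_{i,0}=t_{\al_i^\vee}$, we get (i). For (ii), the group $Q_J/kQ_J^\vee$ is finite, so the $t_\beta$ move every weight to one whose $\la$ lies in a fixed finite set. For (iii), $\nu$ grows quadratically along multiples of $(\beta,m)$, and for $k>0$ it tends to $+\infty$ with $n$.
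\end{proof}

We shall use the \emph{spectral flow} by an element $\varrho\in P$ with all $(\varrho,\al_j)\in\Z$. This is the substitution
\begin{equation}\label{flow}
x_j^\pm(z)\mapsto(c_jz)^{\pm(\varrho,\al_j)}x_j^\pm(z),\qquad K_j\mapsto C^{(\varrho,\al_j)}K_j\qquad(c_j\in\C^\times).
\end{equation}
It preserves the relations, smoothness and integrability, and it applies equally to the $Z_j^\pm(z)$. If all $\la$ lie in $\la^0+Q_J$, the new module is graded by $(\la+k\varrho,\,n-(\varrho,\la-\la^0))$. This changes $\nu$ by a constant.

\subsection{The Serre relations}
\begin{lem}\label{autoserre}
If \eqref{aa}--\eqref{quad} hold and all $x^\pm_{i,m}$ act locally nilpotently, then \eqref{serre} holds.
\end{lem}
\begin{proof}
Let $\varphi$ be a Laurent polynomial in $z_1,\dots,z_a,w$, symmetric in the $z$'s. Let $S(\varphi)$ be the constant term of $\varphi$ times the left side of \eqref{serre}. We must show that all $S(\varphi)$ vanish. The element $S(1)$ is $a!$ times the ordinary quantum Serre element in the zero modes. It vanishes on every integrable module over the algebra without Serre relations, by \cite[Appendix B]{KMPY}.

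By Lemma \ref{nondeg} there are linear combinations of $\al_{i,m}$ and $\al_{j,m}$ whose commutators with $S(\varphi)$ are $S((z_1^m+\dots+z_a^m)\varphi)$ and $S(w^m\varphi)$. These multipliers, for $m\neq0$, generate the ring of all $\varphi$.
\end{proof}

A similar redundancy is noted in \cite{CL}.

\subsection{Complete reducibility over affine subalgebras}
Let $J\subsetneq I$ be a nonempty connected subdiagram, and let $U_J\subset U$ be generated by the elements with indices in $J$. In type $A$ one removes $\kappa$ by rescaling the arguments of the currents along $J$. The relations then become Drinfeld's relations for $U_q(\gh_J)$.

By \cite{Be,J2}, this algebra has Chevalley generators $e_j=x^+_{j,0}$, $f_j=x^-_{j,0}$ and $e_*,f_*$. The last two have degrees $(-\theta_J,1)$ and $(\theta_J,-1)$, where $\theta_J$ is the highest root of $\g_J$. Up to a factor in the $K_j$ and $C$, the element $e_*$ is an iterated $q$-commutator of some $x^-_{j,0}$ and one $x^-_{j,1}$. The following is a $q$-analogue of a theorem of Dong, Li and Mason \cite{DLM}.

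\begin{prop}\label{regular}
Let $V\neq0$ be a smooth integrable $J$-module. Then $k>0$, and $V$ is a direct sum of irreducible integrable highest weight $U_q(\gh_J)$-modules.
\end{prop}
\begin{proof}
We first show that for $u\in V$ and $j_1,\dots,j_t\in J$,
\begin{equation}\label{degbound}
x^-_{j_1,m_1}\cdots x^-_{j_t,m_t}u=0\quad\text{if }m_1+\dots+m_t\gg0.
\end{equation}
Let $X=x^-_{j_1}(z_1)\cdots x^-_{j_t}(z_t)u$, and let $\Pi$ be the product, over all pairs of currents, of the linear factors on the left of \eqref{quad}. In $\Pi X$ any one current can be moved to the right end, at the cost of changing the polynomial factor. So the exponent of each variable in $\Pi X$ is bounded below, and hence so is the total degree. Multiplication by the homogeneous polynomial $\Pi$ is injective on $V((z_1))\cdots((z_t))$. This gives \eqref{degbound}.

Now let $v\neq0$ be a weight vector. We claim that $k>0$ and that $U_Jv$ is bounded. After a spectral flow we may assume that $x^+_{j,m}v=0$ for all $j\in J$ and $m\geq0$. Let $\cP^\pm$ be generated by the $x^\pm_{j,m}$ with $m\ge0$, and $\cP^0$ by the $K_j^{\pm1}$ and the $\al_{j,m}$ with $m>0$. By \eqref{ax} and \eqref{pm}, $\cP=\cP^-\cP^0\cP^+$ is an algebra. We have $\cP v=\cP^-\cP^0v$, and $\cP^0v$ is finite dimensional by smoothness.

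The $\la$ occurring in $\cP v$ lie below that of $v$, and their set is stable under the Weyl group of $\g_J$. So there are finitely many. By \eqref{degbound} the loop degree is bounded above on $\cP v$. Since $\cP$ contains $e_*$ and all $e_j$, the module $U_Jv$ is obtained from $\cP v$ by applying $f_*$ and the $f_j$, which do not raise the loop degree. So the loop degree is bounded above on $U_Jv$. Applying $t_\beta$ with $\beta$ large shows that $k>0$, and Lemma \ref{weights}(ii) proves the claim.

It follows that $e_*$ and $f_*$ are locally nilpotent. Moreover, the form is positive definite on $Q_J$, so only finitely many weights of $U_Jv$ have loop degree at least that of $v$. Hence all sufficiently long products of $e_*$ and the $e_j$ kill $v$. An integrable module with this property is a direct sum of irreducible highest weight modules \cite[6.2.2, 6.2.3]{Lu}.
\end{proof}

In particular there are no nonzero smooth integrable modules with $k<0$.

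\section{Level-$(1,l)$ Representations}

In this section $k=1$, so that $C=q_i$ for every long node $i$.

\subsection{The $Z$-operators of a long node}

\begin{lem}\label{long}
Let $i$ be long. On any integrable $Z$-module for a set containing $i$,
\begin{equation}\label{Zlong}
Z_i^\pm(z)=E_i^{\pm1}z^{\pm h_i+1},
\end{equation}
where $E_i$ is an invertible operator sending the weight $(\la,n)$ to $t_{\al_i}(\la,n)$. Conversely, for any such $E_i$, formula \eqref{Zlong} defines an integrable $Z$-module for $\{i\}$.
\end{lem}
\begin{proof}
We begin with the converse. Here $f_{ii}(x)=(1-Cx)^{-1}(1-C^{-1}x)^{-1}$. Both sides of the $Z$-form of \eqref{quad} equal
\[
(z-w)(z-C^2w)(z-C^{-2}w)E_i^{\pm2}(zw)^{\pm h_i+1}.
\]
With $x=w/z$, relation \eqref{Zpm} is $x^{1-h_i}$ times the identity
\[
f_{ii}(x)-x^{-2}f_{ii}(x^{-1})=\frac{C\delta(Cx)-C^{-1}\delta(C^{-1}x)}{C-C^{-1}}.
\]
For a weight vector $u$, the space $\F_{\{i\}}\otimes\C[E_i^{\pm1}]u$ is the Frenkel--Jing realization \cite{FJ} of one of the two level one irreducible integrable highest weight modules of $U_{q_i}(\widehat{\mathfrak{sl}}_2)$. This proves the converse.

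By Proposition \ref{regular}, every smooth integrable module is, as an $\{i\}$-module, a direct sum of these modules. The series $Z_i^\pm(z)$ involve only generators with index $i$, so \eqref{Zlong} holds.
\end{proof}

\begin{lem}\label{conj}
Assume \eqref{Zlong} and let $j\neq i$. The relations \eqref{Zpm} and the $Z$-form of \eqref{quad} between $i$ and $j$ hold if and only if
\begin{equation}\label{EZ}
E_iZ_j^\pm(w)E_i^{-1}=(-\kappa^{-m_{ij}}w)^{\mp a_{ij}}Z_j^\pm(w).
\end{equation}
\end{lem}
\begin{proof}
Put $c=\kappa^{-m_{ij}}$ and $b=-a_{ij}\in\{0,1\}$. Then $f_{ij}(x)=(1-cx)^b$ and $f_{ji}(x)=(1-c^{-1}x)^b$. On a weight vector, each product of $Z_i(z)$ and $Z_j(w)$ is a power of $z$ times a Laurent series in $w$. We may therefore cancel nonzero polynomial factors, and the relations become
\begin{align*}
z^{b}Z_i^\pm(z)Z_j^\pm(w)&=(-cw)^{b}Z_j^\pm(w)Z_i^\pm(z),\\
z^{-b}Z_i^\pm(z)Z_j^\mp(w)&=(-cw)^{-b}Z_j^\mp(w)Z_i^\pm(z).
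\end{align*}
Since $z^{h_i}Z_j^\pm(w)=Z_j^\pm(w)z^{h_i\mp b}$, each line is equivalent to \eqref{EZ}.
\end{proof}

\subsection{Deleting a long node}
For $\la^0\in P$, let $\gD(J,\la^0)$ be the category of integrable $Z$-modules for $J$ in which all $\la$ lie in $\la^0+Q_J$.

\begin{thm}\label{delete}
Let $i\notin J$ be long. Taking the part with $\la\in\la^0+Q_J$ is an equivalence
\[
\gD(J\cup\{i\},\la^0)\longrightarrow\gD(J,\la^0).
\]
Its inverse sends $\Omega$ to $\C[E_i^{\pm1}]\otimes\Omega$. Here $E_i^s\otimes u$ has weight $t_{s\al_i}(\la,n)$ for $u\in\Omega_{\la,n}$, the series $Z_i^\pm(z)$ act by \eqref{Zlong}, and
\begin{equation}\label{extend}
Z_j^\pm(w)(E_i^s\otimes u)=(-\kappa^{-m_{ij}}w)^{\pm sa_{ij}}E_i^s\otimes Z_j^\pm(w)u\qquad(j\in J).
\end{equation}
\end{thm}
\begin{proof}
The simple roots are linearly independent. So by Lemma \ref{long}, an object of the first category is $\bigoplus_sE_i^s\Omega$, where $\Omega$ is its part with $\la\in\la^0+Q_J$. By Lemma \ref{conj} the action is given by \eqref{extend}. Homomorphisms commute with $E_i$, so the functor is fully faithful.

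It remains to show that these formulas define an object of the first category for every $\Omega\in\gD(J,\la^0)$. Up to a shift of loop degree, $E_i^s\otimes\Omega$ is the spectral flow of $\Omega$ by $\varrho=s\al_i$. So it is an integrable $Z$-module for $J$. The relations involving $i$, other than the Serre relations, hold by Lemmas \ref{long} and \ref{conj}.

Hence \eqref{aa}--\eqref{quad} hold on $\F_{J\cup\{i\}}\otimes\C[E_i^{\pm1}]\otimes\Omega$. The space $\F_{J\cup\{i\}}$ is a direct sum of copies of $\F_J$ over the Heisenberg algebra of $J$, and of copies of $\F_{\{i\}}$ over that of $i$. So all $x^\pm_{j,m}$ with $j\in J\cup\{i\}$ are locally nilpotent. Lemma \ref{autoserre} gives the Serre relations.
\end{proof}

\subsection{Classification}
Let $\La=\La_j$ with $a_j^\vee=1$, and let $L(\La)$ be the irreducible $U_q(\gh)$-module of highest weight $\La$. Regard it as an $\bar I$-module whose highest weight vector has weight $(\bar\La+l\La_0,0)$. Define
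\[
\cV(\La,l)=\F_I\otimes\C[E_0^{\pm1}]\otimes\Omega(L(\La)),
\]
with the action given by Proposition \ref{Zequiv} and Theorem \ref{delete}. Write $\ch V=\sum\dim V_{\la,n}\,e^\la y^n$.

\begin{thm}\label{level1}
Let $l\in\Z$. The modules $\cV(\La,l)$ and their shifts in loop degree are simple and pairwise non-isomorphic. Every smooth integrable $U_{q,\kappa,p}(\gt)$-module of level $(1,l)$ is a direct sum of such modules. Moreover
\begin{equation}\label{char}
\ch\cV(\La,l)=\frac{\ch L(\La)}{\prod_{m>0}(1-y^{-m})}\sum_{s\in\Z}(e^{\delta}y^{-l})^s.
\end{equation}
\end{thm}
\begin{proof}
A module is the direct sum of its parts supported on the cosets of $Q$. In each coset choose $\la^0$ with zero coefficient of $\delta$, and apply Theorem \ref{delete} with $i=0$ and $J=\bar I$. Our category is then equivalent to that of smooth integrable level one $\bar I$-modules in which all $\la$ have the form $\bar\la+l\La_0$. By Proposition \ref{regular} this category is semisimple, and its simple objects are the shifts of the $L(\La)$.

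The part of $\cV(\La,l)$ with zero coefficient of $\delta$ is $\F_I\otimes\Omega(L(\La))$, whereas $L(\La)=\F_{\bar I}\otimes\Omega(L(\La))$. This gives the term $s=0$ of \eqref{char}. The other terms follow from Lemma \ref{weights}(i), since $t_\delta(\la,n)=(\la+\delta,n-l)$.
\end{proof}

Deleting all the long nodes, one after another, gives a second description.

\begin{cor}
There is an isomorphism
\[
\cV(\La,l)\cong\F_I\otimes\bigotimes_{i\ \mathrm{long}}\C[E_i^{\pm1}]\otimes\Omega',
\]
with the action given by \eqref{Zlong} and \eqref{extend}. If $\g$ is simply laced, then $\Omega'=\C$. Otherwise $\Omega'=\Omega(L')$, where $L'$ is an irreducible integrable highest weight $U_q(\widehat{\mathfrak{sl}}_{t+1})$-module of level $r$, and $t=1,\,N-1,\,2,\,1$ for $B_N,\,C_N,\,F_4,\,G_2$ respectively.
\end{cor}

In the simply laced case \eqref{EZ} becomes $E_iE_j=(-1)^{a_{ij}}\kappa^{-m_{ij}}E_jE_i$, and we recover the modules of \cite[Sec.~5.6]{KO}. The appearance of the short root subalgebra at level $r$ is familiar from the classical vertex operator constructions; compare \cite{GNOS}.

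\section{Level-$(k,l)$ Representations}

\subsection{Finite dimensional weight spaces}

\begin{prop}\label{finite}
Let $k>0$, and let $V$ be an integrable $U$-module with finite dimensional weight spaces, not assumed smooth. Then for each $\la$ we have $V_{\la,n}=0$ for $n\gg0$.
\end{prop}
\begin{proof}
Choose $m$ with $1\le\la(h_0)+mk\le k$. Then $\la(h_0)-2+(m-1)k<0$. By the theory of $U_{q_0}(\mathfrak{sl}_2)$, both maps in
\[
V_{\la,n}\xrightarrow{\ x^-_{0,-m}\ }V_{\la-\al_0,n-m}\xrightarrow{\ x^+_{0,m-1}\ }V_{\la,n-1}
\]
are injective. So $\dim V_{\la,n}\le D:=\dim V_{\la,0}$ for $n\ge0$.

Suppose that $V_{\la,n}\neq0$ for some $n\geq6D$. For $j=1,2,3$ let $B_{\pm j}$ be multiples of $\al_{0,\pm j}$ with $[B_j,B_{-j}]=1$. Let $v\in V_{\la,n}$ be a common eigenvector of the $B_{-j}B_j$, with eigenvalues $c_j$. On the $c_j$-eigenspace,
\[
B_j^tB_{-j}^t=(c_j+1)\cdots(c_j+t),\qquad B_{-j}^tB_j^t=c_j(c_j-1)\cdots(c_j-t+1).
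\]
So for one of the signs $\varepsilon=\pm$, all powers of $B_{\varepsilon j}$ are injective on this eigenspace. Two indices $j\ne j'$ share the same sign $\varepsilon$. The $D+1$ vectors $B_{\varepsilon j}^{\,j't}B_{\varepsilon j'}^{\,j(D-t)}v$, $0\le t\le D$, are then nonzero and have distinct eigenvalues under $B_{-j}B_j$. They all lie in $V_{\la,n+\varepsilon jj'D}$, and $n+\varepsilon jj'D\ge0$. This is a contradiction.
\end{proof}

\subsection{Loop modules}
In this subsection $k=0$, so $C=1$ and $H=\C[\al_{i,m}]$ is commutative. The relations give $U=U^-U^0U^+$, where $U^\pm$ is generated by the $x^\pm_{i,m}$ and $U^0$ by $H$, $C^{\pm1}$ and the $K_i^{\pm1}$.

For $\la\in P$ and a character $\chi$ of $H$, let $L(\la,\chi)$ be the simple $P$-graded module generated by a vector $v$ of weight $\la$ that is killed by all $x^+_{i,m}$ and on which $H$ acts by $\chi$. \emph{Drinfeld polynomials} for $\la$ are polynomials $\pi=(\pi_i)_{i\in I}$ with $\pi_i(0)=1$ and $\deg\pi_i=\la(h_i)$. Their \emph{level} is $(\la,\delta)=\sum a_i^\vee\deg\pi_i$. We write $L(\la,\pi)$ for $L(\la,\chi)$ when
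\[
\psi_i^\pm(z)v=q_i^{\la(h_i)}\frac{\pi_i(q_i^{-1}/z)}{\pi_i(q_i/z)}\,v,
\]
the right side being expanded in powers of $z^{\mp1}$.

\begin{thm}[{\cite{M2}, \cite[Theorem 4.9]{H}; see \cite{CP01} for the rank one step}]\label{MH}
If for each $i$ only finitely many of the $\la-t\al_i$ are weights of $L(\la,\chi)$, then $\chi$ is given by Drinfeld polynomials. Conversely, $L(\la,\pi)$ has finite dimensional weight spaces, and the $x^\pm_{i,0}$ act on it locally nilpotently.
\end{thm}

Let an element $u\in U$ of loop degree $m$ act on $L(\la,\chi)\otimes\C[\zeta^{\pm1}]$ by $u\otimes\zeta^m$. Let $\widetilde L(\la,\chi,n_0)$ be the submodule generated by $v\otimes\zeta^{n_0}$. For $\pi$ of positive level, let $e(\pi)$ be the largest $e$ such that all $\pi_i$ lie in $\C[z^e]$. We call two triples $(\la,\pi,n_0)$ and $(\la',\pi',n_0')$ \emph{equivalent} if $\la=\la'$, $n_0\equiv n_0'$ modulo $e(\pi)$, and there is $c\in\C^\times$ with $\pi'_i(z)=\pi_i(cz)$ for all $i$.

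\begin{lem}\label{loop}
Let $g>0$. The simple bounded $U$-modules of level $(0,g)$ are the $\widetilde L(\la,\pi,n_0)$ with $\pi$ of level $g$. Two of them are isomorphic exactly when the triples are equivalent.
\end{lem}
\begin{proof}
Let $V$ be simple and bounded. Since $\nu=|\bar\la|^2+2gs$, only finitely many of the $\la$ occurring in $V$ lie above a given one. Choose a maximal $\la$. Then $V_\la=\bigoplus_nV_{\la,n}$ is killed by all $x^+_{i,m}$, so it is a simple graded $H$-module. It determines $V$, which is the unique simple quotient of the module induced from $V_\la$.

The image of $H$ in $\operatorname{End}V_\la$ is a graded field of countable dimension over $\C$. Hence $V_\la$ is $\C\zeta^{n_0}$ or $\zeta^{n_0}\C[\zeta^{\pm e}]$, with $\al_{i,m}$ acting by $\chi(\al_{i,m})\zeta^m$ for some $\chi$. The module $\widetilde L(\la,\chi,n_0)$ has the same top space. It is simple, because $U^+$ takes any nonzero homogeneous vector to a nonzero vector of the top space. So it is isomorphic to $V$. Setting $\zeta=1$ maps it onto $L(\la,\chi)$, and Theorem \ref{MH} shows that $\chi$ is given by Drinfeld polynomials.

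Conversely, let $\chi$ come from $\pi$ of level $g$. Then $\chi(\al_{i,m})$ is a nonzero multiple of the $m$-th power sum of the inverse roots of $\pi_i$. It is nonzero for some positive and some negative $m$, so the image of $H$ in $\C[\zeta^{\pm1}]$ is $\C[\zeta^{\pm e(\pi)}]$. The top space of $\widetilde L(\la,\pi,n_0)$ is therefore simple, and so is the module. Comparing top spaces gives the isomorphism criterion.

Finally, the weights of $L(\la,\pi)$ lie below $\la$ and are stable under the affine Weyl group. So each is conjugate to a dominant $\mu\le\la$, and $(\la,\la)-(\mu,\mu)=(\la-\mu,\la+\mu)\geq0$. Thus the module is bounded.
\end{proof}

\subsection{Classification}
Write the weight $(\bar\la+l\La_0+s\delta,n)$ as $\mu=\bar\la+s\delta+n\delta'$, where $\delta'$ is a new symbol. The level is encoded in the linear form $\ell(\mu)=ls+kn$, and
\[
\nu=|\bar\la|^2+2\ell(\mu).
\]
The algebra $U$ is graded by $Q\oplus\Z\delta'$. For $\beta=\sum c_i\al_i+m\delta'$ put $K_\beta=C^m\prod K_i^{c_i}$. It acts on the weight $\mu$ by $q^{r(\bar\la,\bar\beta)+r\ell(\beta)}$. Let $SL_2(\Z)$ act on $\Z\delta\oplus\Z\delta'$ and fix the weights of $\g$. Let $S$ be the element with $S\delta'=\delta$ and $S\delta=-\delta'$.

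\begin{thm}[{\cite{M1} in type $A$, \cite{La1,La2} in general}]\label{ML}
There is an automorphism $\Phi$ of $U$ with $\Phi(U_\beta)=U_{S\beta}$ and $\Phi(K_\beta)=K_{S\beta}$ for all $\beta$.
\end{thm}

In these references $\Phi$ is specified on the horizontal and vertical subalgebras, which generate $U$, and the two properties are read off there. Their Heisenberg generators differ from ours by scalars and powers of $C$.

The automorphism $x_0^\pm(z)\mapsto z^{\pm1}x_0^\pm(z)$, $K_0\mapsto CK_0$ has the same two properties for the element $\delta\mapsto\delta+\delta'$, $\delta'\mapsto\delta'$. So every $\gamma\in SL_2(\Z)$ is realized by some automorphism $\Theta_\gamma$. Grade the pullback of a module $V$ by $(\Theta_\gamma^*V)_\mu=V_{\gamma\mu}$. Its level is given by $\ell\circ\gamma$, and pullback preserves $\nu$, simplicity and the dimensions of weight spaces.

Let $k>0$ and $g=\gcd(k,l)$. Fix $\gamma$ with $\ell(\gamma\delta)=g$ and $\ell(\gamma\delta')=0$, taking $\gamma=S^{-1}$ if $l=0$. For $\pi$ of level $g$, define the module $\cL_{k,l}(\la,\pi,n_0)$ of level $(k,l)$ by
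\[
\Theta_\gamma^*\cL_{k,l}(\la,\pi,n_0)=\widetilde L(\la,\pi,n_0).
\]

\begin{thm}\label{main}
Let $k>0$ and $l\in\Z$. For $\pi$ of level $\gcd(k,l)$, the modules $\cL_{k,l}(\la,\pi,n_0)$ are simple, smooth and integrable. They therefore define $U_{q,\kappa,p}(\gt)$-modules for every $p$. Two of them are isomorphic exactly when the triples are equivalent. For a simple integrable module $V$ of level $(k,l)$, the following are equivalent.
\begin{itemize}
\item[(a)] The weight spaces of $V$ are finite dimensional.
\item[(b)] For each $\la$ we have $V_{\la,n}=0$ for $n\gg0$.
\item[(c)] $V$ is bounded.
\item[(d)] $V$ is isomorphic to some $\cL_{k,l}(\la,\pi,n_0)$.
\end{itemize}
For $p=0$ it is not necessary to assume that $V$ is smooth.
\end{thm}
\begin{proof}
Pullback by $\Theta_\gamma$ is a bijection from simple bounded modules of level $(k,l)$ to those of level $(0,g)$. With Lemma \ref{loop} this gives (c)$\Leftrightarrow$(d) and the isomorphism criterion. Bounded modules are smooth and integrable by Lemma \ref{weights}(iii). Theorem \ref{MH} gives (d)$\Rightarrow$(a), and Proposition \ref{finite} gives (a)$\Rightarrow$(b). The $\la$ occurring in a simple module lie in one coset of $Q$, so Lemma \ref{weights}(ii) gives (b)$\Rightarrow$(c).
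\end{proof}

\begin{cor}\label{catC}
Let $k\neq0$. The category $\mathfrak C_{k,l}$ contains a nonzero integrable module if and only if $k>0$ and $l=0$. Its simple integrable objects are then exactly the $\cL_{k,0}(\la,\pi,n_0)$ with $\pi$ of level $k$.
\end{cor}
\begin{proof}
Objects of $\mathfrak C_{k,l}$ are smooth, so $k>0$ by Proposition \ref{regular}. The map $t_{s\delta}$ changes the loop degree by $-sl$, so $l=0$. Simple objects satisfy (b). Conversely, for $l=0$ a bound on $\nu=|\bar\la|^2+2kn$ is also a bound on $n$.
\end{proof}

In particular the modules $\cV(\La,l)$ with $l\ne0$ lie outside $\mathfrak C_{1,l}$. This is the reason for working with smooth modules.

If $\gcd(k,l)=1$, then up to equivalence and a shift of $\la$ by $\Z\delta$ we have $\la=\La_j$ with $a_j^\vee=1$, and $\pi_i=(1-z)^{\delta_{i,j}}$. Here $e(\pi)=1$, so $\widetilde L(\la,\pi,0)=L(\la,\pi)\otimes\C[\zeta^{\pm1}]$. The following formula therefore determines all weight multiplicities at coprime levels.

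\begin{cor}
For $\La_j$ and $\pi$ as above, with $\chi_{\La_j}$ the Weyl--Kac character of $\gh$,
\[
\sum_\mu\dim L(\La_j,\pi)_\mu\,e^\mu=\frac{\chi_{\La_j}}{\prod_{m>0}(1-e^{-m\delta})}.
\]
\end{cor}
\begin{proof}
By Theorem \ref{level1}, $\cL_{1,0}(\La_j,\pi,0)$ is a shift of some $\cV(\La,0)$. Its part with $s=0$ is $L(\La_j,\pi)\otimes\zeta^0$, with $\delta'$ in place of $\delta$. Apply \eqref{char}. Comparing highest weights shows that $\La=\La_j$ and that there is no shift.
\end{proof}

For type $A$ compare \cite{STU,M2}, and for simply laced toroidal Lie algebras compare \cite{Kod}.

\section{Simple Modules with Infinite Dimensional Weight Spaces}

Let $a_\g$ be the least co-label of a long node in $\bar I$. It equals $2$ for $E_8,F_4,G_2$ and $1$ otherwise.

\begin{thm}\label{counter}
If $l\geq1$ and $k>a_\g(l+1)$, there is a simple smooth integrable module of level $(k,l)$ with an infinite dimensional weight space.
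\end{thm}
\begin{proof}
We take a quotient of a cyclic submodule of a tensor product $V'\otimes V''$. Let $U_q(\g)$ be generated by the $x^\pm_{i,0}$ and $K_i^{\pm1}$ with $i\in\bar I$.

\smallskip\noindent\emph{The first factor.}
Let $V'=\cV(\La_0,l)$. Let $v_0\in V'$ be the highest weight vector of $L(\La_0)$, which has weight $(l\La_0,0)$. It is killed by $x^\pm_{i,0}$ for $i\in\bar I$. It is also killed by $x^+_{0,0}$, because $x_0^+(z)v_0\in z^{l+1}V'[[z]]$ by \eqref{Zlong}.

\smallskip\noindent\emph{The second factor.}
Put $m=l+1$, and choose a long $j\in\bar I$ with $a_j^\vee=a_\g$. Let
\[
\la=m\La_j+(k-1-a_\g m)\La_0,
\]
which is dominant of level $k-1$. Choose Drinfeld polynomials for $\la$ with $\pi_j=\prod_{t=0}^{m-1}(1-q_j^{2t}z)$. Then $e(\pi)=1$. The eigenvalue of $\psi_j^\pm(z)$ on $v$ has a single simple pole. So by \eqref{pm} the matrix of scalars $x^+_{j,n'}x^-_{j,n}v/v$ has rank one, and $\dim L(\la,\pi)_{\la-\al_j}=1$.

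Let $V''=\cL_{k-1,0}(\la,\pi,0)$. Its largest loop degree is $0$. Write the part of loop degree $0$ as $W=\bigoplus_{s\in\Z}W^{(s)}$, according to the coefficient of $\delta$. Each $W^{(s)}$ is a finite dimensional $U_q(\g)$-module, whose character is that of the part of $L(\la,\pi)$ with weights in $\la+Q_{\bar I}$. So its highest weight $m\bar\La_j$ and the weight $m\bar\La_j-\al_j$ both have multiplicity one.

Choose an element of the finite Weyl group that sends $\al_j$ to $\theta$, and let $\mu$ be the image of $m\bar\La_j$. Then $(\mu,\theta)=m$. The weights $\mu$ and $\mu-\theta$ have multiplicity one in $W^{(s)}$, and both occur in its simple constituent of highest weight $m\bar\La_j$. Let $w_s\in W^{(s)}$ be a nonzero vector of weight $\mu$. The vector $x^+_{0,0}w_s\in W^{(s+1)}$ has weight $\mu-\theta$, and it is nonzero because $h_0$ acts on $w_s$ by $-m<0$. Therefore
\begin{equation}\label{step}
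U_q(\g)\,x^+_{0,0}w_s=U_q(\g)\,w_{s+1}.
\end{equation}

\smallskip\noindent\emph{The tensor product.}
Let $C'$ and $C''$ be the values of $C$ on the two factors. The Drinfeld comultiplication \cite{DI}, \cite[Sec.~3]{KO} reads
\begin{align*}
\Delta x_i^+(z)&=x_i^+(z)\otimes1+\psi_i^-(C'z)\otimes x_i^+(C'z),\\
\Delta x_i^-(z)&=1\otimes x_i^-(z)+x_i^-(C''z)\otimes\psi_i^+(z),\\
\Delta\al_{i,n}&=(C'')^{-|n|}\al_{i,n}\otimes1+1\otimes\al_{i,n}.
\end{align*}
It defines a smooth action on $V'\otimes V''$ of level $(k,l)$ satisfying \eqref{aa}--\eqref{quad}.

Both factors are bounded. So on the $\{i\}$-submodule generated by a weight vector of either factor, the part whose weight is shifted by $t\al_i$ has loop degree at most $B-ct^2$, for some $B$ and some $c>0$. A bound of the same form then holds in the tensor product, so all $x^\pm_{i,n}$ are locally nilpotent. By Lemma \ref{autoserre}, $V'\otimes V''$ is a smooth integrable module.

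For $w\in W$ we have $x_i^+(z)w\in V''[[z]]$ and $\psi_i^+(z)w=K_iw$. Hence $U_q(\g)$ acts on $v_0\otimes W$ through the second factor, and
\[
x^+_{0,0}(v_0\otimes w)=q^{-rl}v_0\otimes x^+_{0,0}w.
\]
So \eqref{step} also holds for the vectors $v_0\otimes w_s$.

\smallskip\noindent\emph{The quotient.}
Let $V$ be a simple quotient of the cyclic module $U(v_0\otimes w_0)$. By \eqref{step}, the cyclic module contains $v_0\otimes w_s$ for all $s\geq0$. Let $u_s$ be its image in $V$, so that $u_0\neq0$. The element $h_0$ acts on $u_s$ by $l-m<0$. So $u_s\neq0$ implies $x^+_{0,0}u_s\neq0$, and then $u_{s+1}\neq0$ by \eqref{step}. Thus all $u_s$ are nonzero. On $u_s$ we have $\nu=|\mu|^2+2ls$, which tends to infinity. So $V$ is not bounded, and Theorem \ref{main} completes the proof.
\end{proof}

\noindent{\it Remark.}
By spectral flow, the existence of such modules depends only on $l$ modulo $k$. There are none for $k=1$, by Theorem \ref{level1}. We have not determined all the levels at which they exist. In particular, the cases $k=2$, and $l=0$ with $k\geq2$, remain open.

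\appendix
\section{Normal Ordering Formulas}
Here $p$ is arbitrary. For $m>0$ one has
\begin{gather*}
\gamma_m+(C^m-C^{-m})\frac{p^{*m}}{1-p^{*m}}=C^{-m},\\
\gamma_m^{-1}=C^m+(C^m-C^{-m})\frac{p^m}{1-p^m}=C^{-m}+\frac{C^m-C^{-m}}{1-p^m}.
\end{gather*}
Together with \eqref{aa}, these identities give
\begin{align}
\Gamma_i^\pm(z)\Gamma_j^\mp(w)&=f_{ij}(w/z):\!\Gamma_i^\pm(z)\Gamma_j^\mp(w)\!:,\\
g^\pm_{ij}(w/z)\,\Gamma_i^\pm(z)\Gamma_j^\pm(w)&=f_{ij}(C^{\mp1}w/z)^{-1}:\!\Gamma_i^\pm(z)\Gamma_j^\pm(w)\!:,\\
\psi_i^\pm(w)&=K_i^{\pm1}:\!\Gamma_i^+(C^{\pm1}w)\Gamma_i^-(w)\!:.
\end{align}

\end{document}
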